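\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\title{Sharp asymptotics for projection constants in the Lorentz scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\lambda(\ell_{r,s}^n)$ be the absolute projection constant of the $n$-dimensional Lorentz space. Put $\gamma=\sqrt{2/\pi}$ for real scalars, $\gamma=\sqrt\pi/2$ for complex scalars, and $\beta=2/s-1$. We prove that, uniformly in $1\le s\le2$,
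\[
 \frac{\gamma^2n}{\lambda(\ell_{2,s}^n)^2}
 =1+\beta\left(\log\log n-\log\log\log\log n-\int_0^1\frac{1-(1-z)^\beta}{z}\,dz\right)+o(1).
\]
This sharpens the leading term for fixed $s$ and the uniform order found by N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez (arXiv:2611.36729). We also show that
\[
 \lambda(\ell_{r,s}^n)\sim\gamma\sqrt{\frac{n}{1+\beta\,n^{1-2/r}\log\log n}}
\]
uniformly in $1\le s\le r\le2$. Finally, we determine $\lambda(\ell_{r,s}^n)$ up to numerical constants for all $n$, $1\le r<\infty$ and $1\le s\le\infty$, which answers a question of Defant, Galicer, Mansilla, Masty\l o and Muro.
\end{abstract}
\maketitle

\section{Introduction}
The absolute projection constant $\lambda(X)$ of a finite-dimensional Banach space $X$ over $\K\in\{\R,\mathbb C\}$ is the infimum of the numbers $c$ such that $X$ is the range of a projection of norm at most $c$ in every Banach space containing it isometrically. Kadets and Snobar \cite{KSN} showed that $\lambda(X)\le\sqrt{\dim X}$.

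For $1\le s\le r<\infty$, the Lorentz space $\ell_{r,s}^n$ is $\K^n$ with the norm
\begin{equation}\label{eq:lorentz}
 \norm{x}_{r,s}=\left(\sum_{i=1}^n i^{s/r-1}(x_i^*)^s\right)^{1/s},
\end{equation}
where $x_1^*\ge\dots\ge x_n^*$ are the moduli of the coordinates. For $s>r$ this expression is in general not a norm, and we make the usual replacement of $x_i^*$ by $x_i^{**}=(x_1^*+\dots+x_i^*)/i$. For $s=\infty$ the norm is $\max_i i^{1/r}x_i^{**}$. Let $\varphi(m)$ be the norm of $e_1+\dots+e_m$. Throughout,
\[
 \alpha=\frac2r-1,\qquad\beta=\frac2s-1,\qquad
 \gamma=\begin{cases}\sqrt{2/\pi},&\K=\R,\\ \sqrt\pi/2,&\K=\mathbb C.\end{cases}
\]
We write $\log_k$ for the $k$-fold iterate of the natural logarithm, and $a_\pm=\max\{\pm a,0\}$. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ are numerical.

K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{KST} proved that $\lambda(\ell_r^n)\sim\gamma\sqrt n$ for $1\le r\le2$. Kwapie\'n and Sch\"utt \cite{KS} had found that $\lambda(\ell_{2,1}^n)$ has the smaller order $\sqrt{n/\log_2n}$. Defant, Galicer, Mansilla, Masty\l o and Muro \cite{DGMMM} gave the order of $\lambda(\ell_{r,s}^n)$, with constants depending on $r$ and $s$, except when $r=2$ and $1<s<2$. They asked about this case, and about the optimal dependence on the two parameters. N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{NPS} then proved
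\begin{align}
 \lambda(\ell_{2,s}^n)&\sim\gamma\sqrt{\frac{n}{\beta\log_2n}}&&\text{for fixed }1\le s<2,\label{eq:NPS1}\\
 \lambda(\ell_{2,s}^n)&\asymp\sqrt{\frac{n}{1+\beta\log(e+\log n)}}&&\text{uniformly in }1\le s\le2.\label{eq:NPS2}
\end{align}
The order in \eqref{eq:NPS2} was obtained independently by Defant, Galicer and Masty\l o \cite{DGM}, who extend it to spaces of polynomials. Related results on matrix spaces are due to Defant and Masty\l o \cite{DM}.

Our first theorem replaces \eqref{eq:NPS1} and \eqref{eq:NPS2} by a single expansion, whose additive error tends to zero uniformly in $s$. Put
\[
 \chi(\beta)=\int_0^1\frac{1-(1-z)^\beta}{z}\,dz,\qquad\text{so that }\chi(0)=0,\ \chi(1)=1.
\]

\begin{theorem}\label{thm:expansion}
Over both scalar fields, and uniformly in $1\le s\le2$ as $n\to\infty$,
\begin{equation}\label{eq:expansion}
 \frac{\gamma^2n}{\lambda(\ell_{2,s}^n)^2}
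 =1+\beta\big(\log_2n-\log_4n-\chi(\beta)\big)+O\big((\log_3n)^{-1/4}\big).
\end{equation}
\end{theorem}

For the space of Kwapie\'n and Sch\"utt this reads
\[
 \lambda(\ell_{2,1}^n)=\gamma\sqrt{\frac{n}{\log\log n-\log\log\log\log n+o(1)}}.
\]
The theorem also gives the exact shape of the transition detected in \cite{NPS}: if $\beta\log_2n\to d\in[0,\infty)$, then $\lambda(\ell_{2,s}^n)/\sqrt n\to\gamma/\sqrt{1+d}$.

Next we let both parameters vary with the dimension.

\begin{theorem}\label{thm:two}
Let $r=r_n$ and $s=s_n$ satisfy $1\le s\le\min\{r,2\}$ and $\limsup r_n\le2$. Over both scalar fields,
\begin{equation}\label{eq:two}
 \lambda(\ell_{r,s}^n)\sim\frac{\gamma\,n^{1/r}}{\sqrt{\max\{1,n^\alpha\}+\beta\log\min\{\log n,|\alpha|^{-1}\}}}.
\end{equation}
In particular, $\lambda(\ell_{r,s}^n)\sim\gamma\sqrt{n/(1+\beta n^{-\alpha}\log_2n)}$ uniformly in $1\le s\le r\le2$.
\end{theorem}

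For fixed $s<2$ and $r\le2$, the Euclidean value $\gamma\sqrt n$ is thus reached exactly when $\alpha\log n-\log_3n\to\infty$. The third theorem answers the question in \cite{DGMMM} on the dependence on the parameters.

\begin{theorem}\label{thm:order}
For all $n\ge1$, $1\le r<\infty$, $1\le s\le\infty$ and both scalar fields,
\[
 \lambda(\ell_{r,s}^n)\asymp\min\left\{\sqrt n,\ 
 \frac{\varphi(n)}{\sqrt{1+\beta_+\log\big(e+\min\{\log n,|r-2|^{-1}\}\big)}}\right\},
\]
with constants independent of $n$, $r$ and $s$.
\end{theorem}

For fixed $r<2$ we show that $\lambda(\ell_{r,s}^n)\sim\gamma\sqrt n$ for every $1\le s\le\infty$ (Proposition~\ref{prop:euclid}). For fixed $r>2$ and $s\le r$ we show that $\lambda(\ell_{r,s}^n)/n^{1/r}$ converges (Proposition~\ref{prop:limit}). That limit is given by a variational formula, and we have no closed form for it. For $s>r\ge2$ we obtain only the order.

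Like \cite{KS,KST,NPS}, we work with the $1$-summing norm and with averages over permutations. From \cite{NPS} we take the division of the pairs $(i,j)$ according to the size of $ij/n$, and the use of powers of the logarithm as test profiles. The additional precision has two sources. First, we multiply the test vectors and functionals by independent Gaussian variables. This produces $\gamma$ with no error from the central limit theorem, and it costs almost nothing in norm when $r$ is near $2$. The underlying phenomenon is that of O'Neil's theorem on tensor products of Lorentz spaces \cite{ON}; we prove the versions we need. Second, we reduce both bounds to a variational problem in the variable $\log i$, which can be solved explicitly when $r=2$.

\section{Preliminaries}
Let $X=(\K^n,\norm\cdot)$ be symmetric, meaning that $\norm x$ depends only on $x^*$. Let $\norm\cdot_*$ be the dual norm for the pairing $\langle x,y\rangle=\sum x_iy_i$. The $1$-summing norm $\pi_1=\pi_1(X)$ of the identity is the least constant such that
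\[
 \sum_l\norm{x^{(l)}}\le\pi_1\sup_{\norm y_*\le1}\sum_l|\langle x^{(l)},y\rangle|
\]
for all finite families in $X$. It is classical that $\lambda(X)\pi_1(X)=n$; see \cite{GG} or \cite[Section~2]{NPS}. We shall estimate
\[
 \kappa=\frac{\gamma^2n}{\lambda(X)^2}=\frac{\gamma^2\pi_1^2}{n}.
\]
The definition of $\pi_1$ gives, for an integrable random vector $x$ and an integrable random functional $y$ respectively,
\begin{equation}\label{eq:tests}
 \E\norm x\le\pi_1\sup_{\norm y_*\le1}\E|\langle x,y\rangle|,\qquad
 \pi_1\inf_{\norm x=1}\E|\langle x,y\rangle|\le\E\norm y_*.
\end{equation}

The following random objects are independent: a uniform permutation $\sigma$; variables $\omega_i$ uniform on $\{z\in\K:|z|=1\}$; standard Gaussian variables $g,g_i$ in $\K$, with $\E|g|^2=1$ and $\E|g|=\gamma$; and an exponential variable $\cE$ of mean one. Put
\[
 F(x,y)=\E\Big(\sum_i|x_iy_{\sigma(i)}|^2\Big)^{1/2},\qquad
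 \cA(x,y)=\E\Big|\sum_i\omega_ix_iy_{\sigma(i)}\Big|.
\]
Both are symmetric seminorms in each variable, and $\cA\le F\le\norm x_2\norm y_2/\sqrt n$. Khintchine's inequality gives $\cA\ge F/\sqrt3$. By \cite[Theorem~2]{KST}, $\E|\sum\omega_ia_i|$ differs from $\gamma\norm a_2$ by at most $(1-\gamma)\norm a_\infty$, so
\begin{equation}\label{eq:KST}
 |\cA(x,y)-\gamma F(x,y)|\le\norm x_\infty\norm y_\infty.
\end{equation}
Let $d_m$ be the supremum of $\norm x$ over the vectors with $\norm x_2\le1$ and at most $m$ nonzero coordinates. The functional $(\omega_i)$ has norm $n/\varphi(n)$. Using it in \eqref{eq:tests}, and comparing $X$ with $\ell_\infty^n$, we get the bounds of Sch\"utt \cite{Sch}:
\begin{equation}\label{eq:schutt}
 \frac{\varphi(n)}{\sqrt3\,d_n}\le\lambda(X)\le\frac{\varphi(n)}{\varphi(1)}.
\end{equation}

Now let $X=\ell_{r,s}^n$ with $s\le r$. Let $t$ and $r'$ be conjugate to $s$ and $r$. We have $m^{1/r}\le\varphi(m)\le(r/s)^{1/s}m^{1/r}$, and hence $x_i^*\le i^{-1/r}\norm x$. By the rearrangement inequality, $\norm x^s$ is the maximum of $\sum N_i^{s/r-1}|x_i|^s$ over the permutations $(N_i)$ of $\{1,\dots,n\}$. Consequently the dual unit ball is the convex hull of the permuted copies of
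\[
 \cB=\big\{y:\norm{(j^{1/s-1/r}y_j)_j}_t\le1\big\}.
\]
In particular, a symmetric seminorm has the same supremum on $\cB$ as on the dual unit ball.

\begin{lemma}\label{lem:sample}
Let $(y_i,\rho_i)$, $i\le n$, be independent copies of a pair $(Y,\rho)$, where $\rho>0$ has a continuous distribution and $\PP(\rho\le z)\le z$ for all $z>0$. For $0<z_0\le1$,
\[
 \E\norm{(y_i\one_{\{\rho_i\ge z_0\}})_i}_*
 \le\Big(1+\frac2{\sqrt{nz_0}}\Big)n^{1/r'}\norm{\rho^{1/s-1/r}Y}_{L_t}.
\]
\end{lemma}
\begin{proof}
Applying the distribution function of $\rho$ gives independent uniform variables $U_i\le\rho_i$. The process $\#\{l:U_l\le z\}/(nz)$, $z_0\le z\le1$, is a reversed martingale with mean $1$ and variance at most $1/(nz_0)$. Its supremum $M\ge1$ satisfies $\E M\le1+2/\sqrt{nz_0}$ by Doob's inequality. The rank $N_i=\#\{l:\rho_l\le\rho_i\}$ is at most $Mn\rho_i$ whenever $\rho_i\ge z_0$. Hence the norm to be estimated is at most
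\[
 (Mn)^{1/s-1/r}\norm{(\rho_i^{1/s-1/r}y_i)_i}_t.
\]
H\"older's inequality with exponents $s$ and $t$ finishes the proof, since $1/s-1/r+1/t=1/r'$.
\end{proof}

For fixed $n$, the constant $\lambda(\ell_{r,s}^n)$ is continuous on $1\le s\le r$, because the norms are. Since Theorems~\ref{thm:expansion} and \ref{thm:two} are uniform statements, we may assume in their proofs that $1<s<2$. We then write
\[
 p=\frac1\beta,\qquad q=\frac1{1-\beta}=\frac t2,\qquad L=\log n,\qquad H=\log_2n,\qquad h=\log_3n.
\]
The exponents $p$ and $q$ are conjugate, $s/2=1/(1+\beta)$, and $s\le r$ means $\alpha p\le1$.

\section{Gaussian averages}
In this section $X=\ell_{r,s}^n$ with $1<s<2$, $s\le r$ and $|\alpha|\le1/10$, and $n$ exceeds a numerical constant. Note that $\norm g_{L_r}$ and $\norm g_{L_{r'}}$ are $1+O(|\alpha|)$.

\subsection*{A lower estimate for the summing norm}
\begin{proposition}\label{prop:lower}
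Let $k\ge1$ and $0<\Lambda\le L$. Let $A\ge0$ be a bounded measurable function with positive integral that vanishes outside $[0,\Lambda]$. Put $T(u)=\int_u^\infty A$, $\eta=\sup_ue^{-u/2}A(u)$, and
\[
 I=\int_0^\Lambda(e^{\alpha_+u}A)^{s/2}du,\qquad
 J=(k+5)T(0)^p+\int_0^\Lambda(e^{-\alpha_+u}T)^p\Big(1+\frac2{k+u}\Big)du.
\]
Then
\[
 n^\alpha\kappa\ge(1-C\varepsilon)I^{1+\beta}J^{-\beta},\qquad
 \varepsilon=\frac{\eta^{s/2}}I+ke^{-k}+|\alpha|+\alpha_-(\Lambda+k).
\]
\end{proposition}
\begin{proof}
We may assume that $\varepsilon$ is small. Define $x\ge0$ by $x_i^2=\int_{\log i}^{\log(i+1)}A$, and let $gx=(g_ix_i)_i$. Applying \eqref{eq:tests} to a random permutation of $gx$ gives
\begin{equation}\label{eq:gx}
 \kappa\ge\frac{(\E\norm{gx})^2}{n\sup_{y\in\cB}F(x,y)^2}.
\end{equation}

\emph{The numerator.} H\"older's inequality on each interval $[\log i,\log(i+1)]$ gives
\[
 \sum_ii^{s/r-1}x_i^s\ge2^{-|\alpha|}e^{-\alpha_-\Lambda}I.
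\]
Also $x_i^2\le2\eta i^{-1/2}$, so $\sum_ii^{s/r-2}x_i^s\le C\eta^{s/2}$ and $\norm x_6^2\le C\eta$.

Put $G_i=|g_i|^r/\E|g|^r$, and let $N_i$ be the rank of $i/G_i$ among the numbers $l/G_l$, in increasing order. Since $\sum_{l\ge1}\PP(G_1\ge l/z)\le z$, we have $\E(N_i\mid g_i)\le1+i/G_i$. The function $z^{s/r-1}$ is convex and non-increasing. Applying Jensen's inequality conditionally on $g_i$, and then for the probability measure $G_i\,d\PP$, we get
\begin{align*}
 \E\big(N_i^{s/r-1}|g_i|^s\big)
 &\ge\norm g_{L_r}^s\,\E\big(G_i(G_i+i)^{s/r-1}\big)\\
 &\ge\norm g_{L_r}^s(i+\E G_i^2)^{s/r-1}
 \ge\norm g_{L_r}^s\,i^{s/r-1}(1-C/i).
\end{align*}
Therefore $\E\norm{gx}^s\ge(1-C\varepsilon)I$.

As $1/r\le0.55$, we have $\norm z\le C\norm z_{3/2}$ for all $z$. Thus $\norm{(a_ix_i)_i}\le C\norm x_6\norm a_2$, and the Gaussian Poincar\'e inequality bounds the variance of $\norm{gx}$ by $C\eta\le C\varepsilon I^{1+\beta}$. It follows that
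\begin{equation}\label{eq:numerator}
 (\E\norm{gx})^2\ge(\E\norm{gx}^s)^{2/s}-C\eta\ge(1-C\varepsilon)I^{1+\beta}.
\end{equation}

\emph{The denominator.} We use a change of density. For numbers $\mu_{ij}\ge0$, the Cauchy--Schwarz inequality with the weight $1+\sum_i\mu_{i\sigma(i)}$ gives
\begin{equation}\label{eq:density}
 nF(x,y)^2\le\Big(1+\frac1n\sum_{i,j}\mu_{ij}\Big)\sum_{i,j}\frac{x_i^2|y_j|^2}{1+\mu_{ij}}.
\end{equation}
Let $\theta(u)=u+k+2\log(1+u/k)$ and $m_i=ne^{-\theta(\log i)}$. Take $\mu_{ij}=(m_i/j)^{1/2}$ for $j\le m_i$, and $\mu_{ij}=0$ otherwise. Then
\[
 \frac1n\sum_{i,j}\mu_{ij}\le\frac2n\sum_im_i
 =2e^{-k}\sum_i\frac1{i(1+k^{-1}\log i)^2}\le2(1+k)e^{-k}.
\]
With $v_j=\log(n/j)$,
\[
 \frac1{1+\mu_{ij}}\le\min\{1,(j/m_i)^{1/2}\}=\PP\big(\theta(\log i)+2\cE\ge v_j\big).
\]
Let $S(v)=\int_0^\Lambda A(u)\one_{\{\theta(u)\ge v\}}du$. This function is non-increasing, equals $T(0)$ for $v\le k$, satisfies $S(\theta(u))=T(u)$, and vanishes for $v\ge k+3\Lambda$. We have $\sum_ix_i^2/(1+\mu_{ij})\le\E S(v_j-2\cE)$. For $y\in\cB$, H\"older's inequality with exponents $q$ and $p$ bounds the last sum in \eqref{eq:density} by
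\[
 \E\Big(\sum_{j=1}^nj^{\alpha p-1}S(v_j-2\cE)^p\Big)^\beta.
\]
Put $\tau=2+2\cE$. By convexity, $j^{\alpha p-1}\le\int_{j-1/2}^{j+1/2}z^{\alpha p-1}dz$, and on this interval $v=\log((n+1)/z)$ lies in $(0,v_j+2]$. Hence
\begin{align*}
 \Big(\sum_jj^{\alpha p-1}S(v_j-2\cE)^p\Big)^\beta
 &\le(n+1)^\alpha\Big(\int_0^\infty e^{-\alpha pv}S(v-\tau)^pdv\Big)^\beta\\
 &\le(n+1)^\alpha e^{\alpha_-(k+3\Lambda+\tau)}J(\tau)^\beta,
\end{align*}
where $J(\tau)$ is $J$ with $k+\tau$ in place of $k+5$. In the last step we substituted $v=\theta(u)+\tau\ge u$ on the range $v\ge k+\tau$.

The function $J(\tau)^\beta$ is concave and non-decreasing. Under the probability measure proportional to $e^{\alpha_-\tau}d\PP$, the mean of $\tau$ is $2+2/(1-2\alpha_-)\le5$. Jensen's inequality now gives $nF(x,y)^2\le(1+C\varepsilon)n^\alpha J^\beta$. Combine this with \eqref{eq:gx} and \eqref{eq:numerator}.
\end{proof}

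\subsection*{An upper estimate for the summing norm}
Here we use a functional with independent coordinates, as in the classical embeddings of sequence spaces into $L_1$ \cite{BDC}.

\begin{proposition}\label{prop:upper}
Let $W\colon\R\to(0,\infty)$ be Lipschitz, with $0\le W'\le b$, and constant on $(-\infty,0]$ and on $[L-\sqrt L,\infty)$. Put
\[
 B(v)=W'(v)+W(0)e^{-v},\qquad Q=\int_0^\infty(e^{\alpha v}B(v))^qdv.
\]
Let $k\ge0$ and $\nu>0$. Suppose that every non-increasing $x\ge0$ of norm one satisfies
\begin{equation}\label{eq:hyp}
 \sum_{i:x_i>0}x_i^2\,\E W(-\log x_i^2-k-\cE)\ge\nu.
\end{equation}
Then
\begin{equation}\label{eq:upper}
 n^\alpha\kappa\le\frac{1+C(|\alpha|+L^{-2})}{(1-\exp(-\nu e^k/b))^2}\cdot\frac{Q^{1-\beta}}\nu.
\end{equation}
Condition \eqref{eq:hyp} always holds with
\begin{equation}\label{eq:P}
 \nu=e^{-|\alpha|(k+3)}P^{-\beta},\qquad
 P=(k+2)W(0)^{-p}+\int_0^L\Big(\frac{e^{\alpha u}}{W(u)}\Big)^pdu.
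\end{equation}
\end{proposition}
\begin{proof}
Let $V$ be an exponential variable of mean one, independent of $g$. Put
\[
 \xi=e^VB(V)=W(0)+e^VW'(V),\qquad Y=g\sqrt\xi,
\]
and let the coordinates $y_i=g_i\sqrt{\xi_i}$ of $y$ be independent copies of $Y$.

\emph{The norm of $y$.} Put $G=|g|^{r'}/\E|g|^{r'}$ and $\rho=e^{-V}/G$. Then $\PP(\rho\le z)\le z\,\E G=z$, and
\[
 \E\big(\rho^{t/r'-1}|Y|^t\big)
 =\E\big(G^{1-t/r'}|g|^t\big)\int_0^\infty e^{vt(1/2-1/r')}B(v)^qdv=\norm g_{L_{r'}}^tQ.
\]
Apply Lemma~\ref{lem:sample} with $z_0=L^4/n$. If $\rho<z_0$, then either $V>L-\sqrt L$, in which case $\xi=W(0)$, or $G>e^{\sqrt L}L^{-4}$. By the Gaussian tail bound, the coordinates omitted in the lemma therefore have expected $\ell_1$ norm at most $(e^{\sqrt L}+1)\E\sqrt\xi$. H\"older's inequality gives
\[
 \E\sqrt\xi=\int_0^\infty e^{-v/r}(e^{\alpha v}B)^{1/2}dv\le CQ^{1/t}.
\]
Since $\norm\cdot_*\le\norm\cdot_1$ and $e^{\sqrt L}\le L^{-2}n^{1/r'}$, we obtain
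\begin{equation}\label{eq:ynorm}
 (\E\norm y_*)^2\le\big(1+C(|\alpha|+L^{-2})\big)n^{1-\alpha}Q^{1-\beta}.
\end{equation}

\emph{The action of $y$.} For $x$ as in \eqref{eq:hyp} we have $\E|\langle x,y\rangle|=\gamma\,\E\sqrt Z$, where $Z=\sum x_i^2\xi_i$. The inequalities $-\log a\ge1-a$ and $1-e^{-z}\ge z(1-z)_+$ give, for $\zeta>0$,
\[
 -\log\E e^{-\zeta\xi}\ge\zeta W(0)+\zeta\int_0^\infty W'(v)(1-b\zeta e^v)_+dv
 =\zeta\,\E W(-\log(b\zeta)-\cE).
\]
With $\zeta_0=e^k/b$, independence and \eqref{eq:hyp} yield $\E e^{-\zeta_0Z}\le e^{-\zeta_0\nu}$. By Jensen's inequality for $\zeta\le\zeta_0$, and by monotonicity for $\zeta\ge\zeta_0$,
\[
 1-\E e^{-\zeta Z}\ge(1-e^{-\zeta_0\nu})(1-e^{-\zeta\nu})\qquad(\zeta>0).
\]
Integrating against $\zeta^{-3/2}d\zeta$ gives $\E\sqrt Z\ge(1-e^{-\zeta_0\nu})\sqrt\nu$. Now \eqref{eq:upper} follows from \eqref{eq:tests} and \eqref{eq:ynorm}.

\emph{Proof of \eqref{eq:P}.} We have $-\log x_i^2\ge(1+\alpha)\log i$. For $\tau\ge0$, H\"older's inequality with exponents $2/s$ and $2/(2-s)$ gives
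\[
 \sum_ix_i^2W((1+\alpha)\log i-\tau)\ge\Sigma^{-\beta},\qquad
 \Sigma=\sum_{i=1}^ni^{\alpha p-1}W((1+\alpha)\log i-\tau)^{-p}.
\]
The terms of $\Sigma$ come from a non-increasing function of $i$, so
\[
 \Sigma\le W(0)^{-p}+\int_0^Le^{\alpha pu}W((1+\alpha)u-\tau)^{-p}du.
\]
If $\alpha\ge0$, replace $(1+\alpha)u$ by $u$ and translate by $\tau$. If $\alpha<0$, substitute $u'=(1+\alpha)u-\tau\le u$. In both cases
\[
 \Sigma^{-\beta}\ge e^{-|\alpha|(\tau+2)}\Big((1+\tau)W(0)^{-p}+\int_0^L(e^{\alpha u}/W)^pdu\Big)^{-\beta}.
\]
The right-hand side is convex in $\tau$. Take $\tau=k+\cE$ and apply Jensen's inequality.
\end{proof}

\section{The asymptotic expansion}
In this section $r=2$, and we prove Theorem~\ref{thm:expansion}. Proposition~\ref{prop:upper} suggests minimizing $\norm{1/W}_{L_p}\norm{W'}_{L_q}$. The next lemma records a solution of the corresponding Euler--Lagrange equation. It will be used with $k$ close to $h$, and this is the origin of the term $\log_4n=\log h$.

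\begin{lemma}\label{lem:profile}
Let $1\le k\le N/2$ and $\Lambda=N(1-k/N)^\beta$. For $u\ge0$ put
\[
 w(u)=N^\beta\Big(1-\Big(\frac{(\Lambda-u)_+}N\Big)^p\Big)^\beta.
\]
Then $w(0)=k^\beta$, $(w')^q=w^{-p}-1/N$, and $w(u)^p\ge k+u/2$ for $u\le\Lambda$. Moreover,
\begin{equation}\label{eq:S}
 \cS:=\int_0^\Lambda(w')^qdu=\beta\Big(\log\frac Nk-\chi(\beta)\Big)+O(k/N).
\end{equation}
\end{lemma}
\begin{proof}
On $[0,\Lambda]$ write $w=(Nz)^\beta$. Then $z$ increases from $k/N$ to $1$, and $Nz'=p(1-z)^{1-\beta}$. Hence $(w')^q=(1-z)/(Nz)$, which is the stated equation. The lower bound for $w^p=Nz$ follows from the concavity of $z$. Changing variables gives $\cS=\beta\int_{k/N}^1(1-z)^\beta z^{-1}dz$, and \eqref{eq:S} follows.
\end{proof}

\subsection*{The lower bound}
Take $N=L$ and $k=h+2\log h$. Apply Proposition~\ref{prop:lower} to $A=w^{-p-1}$ on $[0,\Lambda]$. Differentiation shows that $T=(w^{-p}-1/L)^\beta$, so $T^p=(w')^q$. Also $A^{s/2}=w^{-p}$ and $\eta^{s/2}=1/k$. Since $T^p\le2/(k+u)$,
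\[
 I=\cS+\frac\Lambda L=\cS+1+O(1/h),\qquad J=\cS+1+O(1/h).
\]
As $I=O(H)$ and $e^{-k}=1/(Hh^2)$, we have $\varepsilon I=O(1/h)$. Therefore
\begin{equation}\label{eq:lowerfinal}
 \kappa\ge\cS+1-O(1/h)=1+\beta(H-\log h-\chi(\beta))-O\Big(\frac{\log h}h\Big).
\end{equation}

\subsection*{The upper bound for $\beta\le h^{-2/3}$}
Let $W(v)=(1+v/\beta)^\beta$ on $[0,L/2]$, extended by constants. Take $b=1$ and $k=2h^{1/3}$. On $[0,L/2]$ both $W^{-p}$ and $(W')^q$ equal $\beta/(\beta+v)$, and their common integral is
\[
 K_0=\beta\log\Big(1+\frac L{2\beta}\Big)\le\beta H+O(h^{-1/3}).
\]
In \eqref{eq:P} we have $P\le K_0+\beta+k+2\le H$. Thus $\nu e^k\ge\exp(h^{1/3})\ge2h$. Since $B\le2$, we have $B^q\le(W')^q+q2^{q-1}e^{-v}$, so $Q\le K_0+1+O(\beta)$. By \eqref{eq:upper} and the inequality $P^\beta Q^{1-\beta}\le\beta P+(1-\beta)Q$,
\[
 \kappa\le1+\beta H+O(h^{-1/3}).
\]
This is the required bound, because $\beta(\log h+\chi(\beta))=O(h^{-1/3})$ in this range.

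\subsection*{The upper bound for $\beta\ge h^{-2/3}$}
Put $k_0=h-2h^{3/4}$ and $k_1=h-h^{3/4}$. Take $w$ and $\cS$ from Lemma~\ref{lem:profile} with the parameters $k_0$ and $N=L-2\sqrt L$. Let $\xi_0=k_0^{\beta-1}$, and define
\[
 B_0(v)=\begin{cases}\xi_0,&0<v<k_0,\\ w'(v-k_0),&v\ge k_0,\end{cases}
 \qquad W(0)=\xi_0,\qquad W'(v)=(B_0(v)-\xi_0e^{-v})_+.
\]
Extend $W$ by a constant to $v<0$. Then $W$ is admissible in Proposition~\ref{prop:upper} with $b=1$, and $B=\max\{B_0,\xi_0e^{-v}\}$. Since $\xi_0^q=1/k_0$ and $k_0\xi_0=w(0)$,
\[
 Q\le1+\cS+e^{-k_0},\qquad W(u+k_0)\ge\int_0^{u+k_0}B_0=w(u)\quad(u\ge0).
\]
Also $W^{-p}\le\xi_0^{-p}\le\Gamma:=\exp(h^{2/3}\log h)$ everywhere.

Put $\tau=(\cE-h^{3/4})_+$. Comparison of the sum with an integral gives
\[
 \sum_{i=1}^n\frac{W(\log i+k_1-\cE)^{-p}}i
 \le\frac1{k_0}+\Gamma(\one_{\{\tau>0\}}+\tau)+\int_0^Lw^{-p}du.
\]
The integral equals $\cS+L/N$, and the middle term has mean $2\Gamma\exp(-h^{3/4})$. Hence, for a suitable numerical constant $C$,
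\begin{equation}\label{eq:Pstar}
 \sum_{i=1}^n\frac{\E W(\log i+k_1-\cE)^{-p}}i\le P_*:=\cS+1+\frac Ch.
\end{equation}
Note that $H/h\le P_*\le2H$.

We claim that \eqref{eq:hyp} holds with $\nu=P_*^{-\beta}$ and $k=\log(2hP_*^\beta)$. Write $x_i^2=a_i/i$, so that $\sum a_i^{s/2}/i=1$. In view of \eqref{eq:Pstar}, it suffices to show that, whenever $a_i>0$,
\begin{equation}\label{eq:pointwise}
 a_iW(-\log x_i^2-k-\cE)\ge(1+\beta)P_*^{-\beta}a_i^{s/2}-\beta P_*^{-1-\beta}W(\log i+k_1-\cE)^{-p}.
\end{equation}
If $a_i>(e\Gamma/P_*)^{1+\beta}$, then $a_i^{1-s/2}\xi_0\ge(1+\beta)P_*^{-\beta}$, and \eqref{eq:pointwise} follows from $W\ge\xi_0$. Otherwise
\[
 -\log x_i^2-k\ge\log i+\log P_*-2\log(e\Gamma)-\log(2h)\ge\log i+k_1.
\]
In this case \eqref{eq:pointwise} follows from the weighted arithmetic--geometric mean inequality in the form
\[
 az+\beta P_*^{-1-\beta}z^{-p}\ge(1+\beta)P_*^{-\beta}a^{s/2}\qquad(a,z>0).
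\]
This proves the claim.

Since $\nu e^k=2h$, estimates \eqref{eq:upper} and \eqref{eq:S} give
\[
 \kappa\le(1+O(H^{-2}))P_*^\beta Q^{1-\beta}\le\cS+1+O(1/h)
 =1+\beta(H-\log h-\chi(\beta))+O(h^{-1/4}).
\]
Together with \eqref{eq:lowerfinal}, this proves Theorem~\ref{thm:expansion}.

\section{Uniform estimates in both parameters}
\subsection*{The Euclidean range}
When $r$ is sufficiently far below $2$, only the fundamental function matters. The proof uses a delocalized functional of nearly maximal Euclidean norm, in the spirit of the criterion for matrix spaces in \cite[Section~6]{DM}.

\begin{proposition}\label{prop:euclid}
Let $X_n$ be symmetric spaces on $\K^n$, and let $r=r_n\ge1$. Suppose that, for all large $n$, we have $\alpha L\ge H^2$ and
\[
 L^{-2}m^{1/r}\le\varphi(m)\le L^2m^{1/r}\qquad(1\le m\le n).
\]
Then $\lambda(X_n)\sim\gamma\sqrt n$. In particular, this holds for $\ell_{r,s}^n$ with $r<2$ fixed and any $1\le s\le\infty$.
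\end{proposition}
\begin{proof}
Splitting $x^*$ into dyadic blocks gives $d_m\le CL^3m^{\alpha/2}$, while $d_n\ge\varphi(n)/\sqrt n\ge L^{-2}n^{\alpha/2}$. Fix $m=\lceil\sqrt n\rceil$, and rescale the norm so that $d_n=1$. For large $n$,
\[
 \delta:=d_m\le L^{-8},\qquad\varphi(n)\ge cL^{-5}\sqrt n,\qquad\norm\cdot\le\norm\cdot_2\le\norm\cdot_*.
\]
Write each vector as $y=y'+y''$, where $y'$ consists of its $m$ largest coordinates. If $\norm y_*\le1$, then $\norm{y'}_2^2\le\norm{y'}\le\delta\norm{y'}_2$. Hence $\norm{y'}_2\le\delta$ and $\norm{y''}_\infty\le\delta/\sqrt m$.

Choose $z\ge0$ with $\norm z=\norm z_2=1$. A norming functional for $z$ has Euclidean norm at most one, so it equals $z$. Thus $\norm z_*=1$, and therefore
\[
 \norm{z''}_*\le1,\qquad1\ge\norm{z''}_2\ge\norm{z''}\ge1-\delta,\qquad\norm{z''}_\infty\le\delta/\sqrt m.
\]
For $\norm y_*\le1$, \eqref{eq:KST} gives
\[
 \cA(z'',y)\le\cA(z'',y')+\cA(z'',y'')\le\frac{\delta+\gamma}{\sqrt n}+\frac{\delta^2}m.
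\]
By \eqref{eq:tests}, $\pi_1\ge(1-o(1))\sqrt n/\gamma$.

For the converse let $\norm x=1$, and suppose first that $\norm x_2\le L^7$. Then $\norm{x'}\le1/L$, so $\norm{x''}_2\ge1-1/L$. Also $\norm{x''}_\infty\norm{z''}_\infty\le1/(L\sqrt n)$. The variable $Z=\sum|x''_iz''_{\sigma(i)}|^2$ has mean at least $(1-o(1))/n$. Expanding the square as in \cite[Section~3]{NPS} gives
\[
 \E Z^2\le\frac{\E Z}{L^2n}+\frac n{n-1}(\E Z)^2=(1+o(1))(\E Z)^2.
\]
By H\"older's inequality, $F(x'',z'')\ge(\E Z)^{3/2}(\E Z^2)^{-1/2}\ge(1-o(1))/\sqrt n$. Then \eqref{eq:KST} gives $\cA(x,z'')\ge\cA(x'',z'')\ge(\gamma-o(1))/\sqrt n$.

If $\norm x_2>L^7$, the norm-one functional $y^0=(\varphi(n)/n)(1,\dots,1)$ satisfies $\cA(x,y^0)\ge cL^2/\sqrt n$. Choose $y^0$ with probability $1/L$ and $z''$ otherwise, and randomize the order and the phases. Then \eqref{eq:tests} gives $\pi_1\le(1+o(1))\sqrt n/\gamma$.

For Lorentz spaces with $r\le2$ the hypothesis on $\varphi$ holds, since $e^{-1/e}m^{1/r}\le\varphi(m)\le(1+L)m^{1/r}$ for large $n$.
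\end{proof}

We turn to Theorem~\ref{thm:two}. Put
\[
 \Lambda_0=\min\{L,|\alpha|^{-1}\},\qquad D=\log\Lambda_0,\qquad R=\max\{1,n^\alpha\},\qquad K=R+\beta D.
\]
We must prove that $n^\alpha\kappa\sim K$, and we may pass to subsequences. If $\alpha L\ge H^2$, then $K\sim n^\alpha$ and Proposition~\ref{prop:euclid} applies. So assume $\alpha L\le H^2$. Then $\alpha\to0$ and $D\to\infty$. When $\alpha>0$ we also have $D\sim H$ and $R\le\exp(H^2)$. These observations also give the last sentence of the theorem once \eqref{eq:two} is proved.

Any term of size $\beta\cdot o(D)$ is $o(K)$. So are
\[
 \beta\log(1/\beta)\le\beta\log D+1/D\qquad\text{and}\qquad\beta\log R\le\beta\log D+R/D.
\]

\subsection*{The lower bound near $r=2$}
Take $k=D$. Let $\Lambda=L$ if $\alpha>0$, and $\Lambda=\Lambda_0/D$ if $\alpha\le0$, so that $R=e^{\alpha_+\Lambda}$. Put
\[
 Z=\int_0^{(1-1/D)\Lambda}e^{-\alpha_+pv}dv,\qquad u_1=\frac{\beta^2\Lambda_0}{RD^2}\le\frac\Lambda D.
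\]
For large $n$ we have $Z\ge\max\{1/2,\beta\Lambda_0/D^2\}$, and so $R/Z\le\beta/u_1$. Define
\[
 A(u)=\begin{cases}
 (\beta/u)^{1+\beta},&k<u<u_1,\\
 R^\beta Z^{-1-\beta}e^{-\alpha_+p(\Lambda-u)},&\Lambda/D<u<\Lambda,
 \end{cases}
\]
and $A=0$ elsewhere. The first interval may be empty. With $K_1=\beta(\log(u_1/k))_+=\beta D+o(K)$, direct integration gives $I\ge K_1+R$.

The second piece of $A$ has integral $(R/Z)^\beta$. Hence $T^p\le R/Z$ to the right of the first piece, or everywhere if that piece is empty. Elsewhere $T(u)^p\le\beta/\max\{u,k\}$. Therefore
\[
 J\le(k+5)\Big(\frac\beta k+\frac RZ\Big)+\Big(1+\frac2k\Big)\Big(\beta+K_1+\frac R{1-1/D}\Big).
\]
Since $\beta kR/Z\le RD^3/\Lambda_0=o(R)$, it follows that $\beta J\le\beta(K_1+R)+o(K)$. Moreover $\eta\le1/k+4Re^{-\Lambda/(2D)}\to0$, so $\varepsilon\to0$ in Proposition~\ref{prop:lower}. By Bernoulli's inequality, $I^{1+\beta}J^{-\beta}\ge(1+\beta)I-\beta J$. We conclude that $n^\alpha\kappa\ge(1-o(1))K$.

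\subsection*{The upper bound near $r=2$}
Put $\Lambda_1=\Lambda_0D^{-1/10}$, $\epsilon=D^{-1/2}$ and $k=6\log(K+D)$. Then $|\alpha|(\Lambda_1+k)\to0$. Let $W_1(v)=(\epsilon+v/\beta)^\beta$ on $[0,\Lambda_1]$, extended by constants. We have $W_1'\le D$ and
\[
 K_2:=\int_0^{\Lambda_1}W_1^{-p}=\int_0^{\Lambda_1}(W_1')^q
 =\beta\log\Big(1+\frac{\Lambda_1}{\beta\epsilon}\Big)\le\beta D+o(K).
\]
The number $P_0=(k+2)W_1(0)^{-p}=(k+2)\sqrt D$ satisfies $\beta P_0=o(K)$, as one sees by treating $K\le D^2$ and $K>D^2$ separately.

In each of the two cases below we construct $W\ge W_1$ with $W(0)=\epsilon^\beta$ and $W'\le b:=(K+D)^3$. The number $P$ in \eqref{eq:P} will satisfy $P\le e^{\alpha_+p\Lambda_1}P_1$, where $P_1\le(K+D)^2$ and $\beta P_1=O(K)$. Then $\nu e^k/b\to\infty$ and $(\epsilon P_1)^\beta\le1+\epsilon\beta P_1=1+o(K)$. Proposition~\ref{prop:upper} and the triangle inequality for $B$ in $L_q$ give
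\begin{equation}\label{eq:scheme}
 n^\alpha\kappa\le(1+o(1))\big(1+P_1^\beta\norm{e^{\alpha v}W'}_{L_q}\big)+o(K).
\end{equation}

\emph{Case 1: $\alpha\le0$ or $K\le\sqrt D$.} Let
\[
 W(v)=W_1(v)+(R-1)W_1(\Lambda_1)\min\{1,v_+/\Lambda_1\}.
\]
For $u\ge\Lambda_1$ we have $W(u)^p\ge R^p\Lambda_1$, and $\int_0^L(e^{\alpha u}/R)^pdu\le\Lambda_0$. So we may take $P_1=K_2+D^{1/10}+P_0$. Furthermore,
\[
 \norm{e^{\alpha v}W'}_{L_q}\le e^{\alpha_+\Lambda_1}\big(K_2^{1-\beta}+(R-1)(2/\beta)^\beta\big).
\]
Now $P_1^\beta K_2^{1-\beta}\le K_2+\beta(P_1-K_2)\le\beta D+o(K)$. If $\alpha\le0$, then $R-1=0$. Otherwise $\beta\le D^{-1/2}$ and $P_1\le D$, so $(2P_1/\beta)^\beta\to1$. In both cases \eqref{eq:scheme} gives $n^\alpha\kappa\le1+\beta D+(R-1)+o(K)=K+o(K)$.

\emph{Case 2: $\alpha>0$ and $K>\sqrt D$.} Put $z(v)=\int_0^ve^{-\alpha pu}du$ and $Z=z(L/2)\ge1/2$. Let
\[
 K_3=R+2D^{1/10}\sqrt R=R+o(K),\qquad
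 W_2(v)=(K_3/Z)^{1-\beta}z(\min\{v,L/2\})\quad(v\ge0).
\]
Since $q(p-1)=p$, we have $\int_0^\infty(e^{\alpha v}W_2')^q=K_3$. By concavity, $z(\Lambda_1)\ge D^{-1/10}z(\Lambda_0)\ge D^{-1/10}Z/2$. The $L_p$ norms of $e^{\alpha u}$ on $(0,L/2)$ and $(L/2,L)$ are $\sqrt RZ^\beta$ and $RZ^\beta$. Hence
\[
 \norm{e^{\alpha u}/W_2}_{L_p(\Lambda_1,L)}
 \le\frac{(2D^{1/10}\sqrt R+R)Z^\beta}{K_3^{1-\beta}Z^\beta}=K_3^\beta.
\]
Define $W=\epsilon^\beta$ on $(-\infty,0]$ and $W'=\max\{W_1',W_2'\}$ on $(0,\infty)$. Then $W\ge\max\{W_1,W_2\}$, so we may take $P_1=K_2+K_3+P_0$. Also
\[
 \norm{e^{\alpha v}W'}_{L_q}\le e^{\alpha\Lambda_1}(K_2+K_3)^{1-\beta}.
\]
As $K\to\infty$ in this case, \eqref{eq:scheme} gives $n^\alpha\kappa\le K_2+K_3+o(K)\le K+o(K)$. The proof of Theorem~\ref{thm:two} is complete.

\subsection*{Passage to all parameters}
We prove Theorem~\ref{thm:order}. Write its right-hand side as $\min\{\sqrt n,\varphi(n)/\sqrt\Delta\}$. By Theorem~\ref{thm:two}, there are numerical constants $n_0\ge3$ and $0<\delta\le1$ such that the two sides of \eqref{eq:two} agree within a factor $2$ whenever $n\ge n_0$, $s\le\min\{r,2\}$ and $r\le2+\delta$. In that range $\varphi(n)\asymp n^{1/r}$ and $\Delta\asymp1+\beta D$, so
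\[
 \lambda(\ell_{r,s}^n)^2\asymp\frac{n^{1+\alpha}}{\max\{n^\alpha,\Delta\}}\asymp\min\{n,\varphi(n)^2/\Delta\}.
\]
For $n<n_0$ both sides of the theorem are comparable to $1$.

Two ranges remain, and $\Delta\asymp1$ in both. We use Hardy's inequality $\norm{x^{**}}_2\le2\norm x_2$. We also use that a non-increasing vector $a\ge0$ satisfies $\sqrt i\,a_i\le\norm a_2$, and hence
\begin{equation}\label{eq:embed}
 \sum_ii^{s/2-1}a_i^s\le\norm a_2^s\qquad(s\ge2),
\end{equation}
with the obvious meaning for $s=\infty$.

Suppose that $r,s\ge2$, or that $r\ge2+\delta$. Then $d_n\le C$: for $s\ge2$ this follows from \eqref{eq:embed}, and for $s<2$ from $x_i^*\le i^{-1/2}\norm x_2$. By \eqref{eq:schutt}, $\lambda(\ell_{r,s}^n)\asymp\varphi(n)$, and $\varphi(n)\le d_n\sqrt n\le C\sqrt n$.

Suppose finally that $r\le2$ and $s>r$. Then $\varphi(n)\ge cn^{1/r}$ and $d_n\le2n^{\alpha/2}$. The latter follows from \eqref{eq:embed} if $s\ge2$, and from $i^{s/r-1}\le n^{s/r-1}$ and H\"older's inequality if $s<2$. By \eqref{eq:schutt} and the Kadets--Snobar theorem, $\lambda(\ell_{r,s}^n)\asymp\sqrt n$. This proves Theorem~\ref{thm:order}.

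\section{The limit for $r>2$}
Fix $2<r<\infty$ and $1\le s\le r$; in this section constants may depend on $r$ and $s$. Let $U$ be uniform on $(0,1)$ and independent of $\omega_1$. Let $\mathcal Y$ be the class of variables $Y=\omega_1f(U)$ with $f\ge0$ and $\norm{U^{1/s-1/r}Y}_{L_t}\le1$. Define
\[
 c_{r,s}=\inf_{(x^{(l)})}\ \sup_{Y\in\mathcal Y}\ \sum_l\E\Big|\sum_ix_i^{(l)}Y_i\Big|.
\]
Here the $Y_i$ are independent copies of $Y$, and the infimum is over finite families of finitely supported sequences with $\sum_l\norm{x^{(l)}}_{r,s}=1$.

\begin{proposition}\label{prop:limit}
We have $\lambda(\ell_{r,s}^n)/n^{1/r}\to c_{r,s}\in(0,\infty)$. As $r\downarrow2$, uniformly in $1\le s\le2$,
\[
 c_{r,s}\sim\gamma\Big(1+\beta\log\frac1{r-2}\Big)^{-1/2}.
\]
\end{proposition}
\begin{proof}
Write $\lambda_n=\lambda(\ell_{r,s}^n)$. Fix a family as in the definition, supported in $\{1,\dots,k\}$. For $y\in\cB$, the function $f(u)=n^{1/r'}|y_{\lceil nu\rceil}|$ defines a variable $Y\in\mathcal Y$. With probability at least $1-k^2/n$, $k$ independent uniform indices in $\{1,\dots,n\}$ are distinct, and they then form a uniform injection. Hence
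\[
 (1-k^2/n)\,\cA(x^{(l)},y)\le n^{-1/r'}\E\Big|\sum_ix_i^{(l)}Y_i\Big|.
\]
Since $\lambda_n/n=1/\pi_1\le\sup_{y\in\cB}\sum_l\cA(x^{(l)},y)$, we get $\limsup\lambda_n/n^{1/r}\le c_{r,s}$.

Conversely, for each $n$ choose a family in $\K^n$ with $\sum_l\norm{x^{(l)}}=1$ and
\begin{equation}\label{eq:family}
 \sum_l|\langle x^{(l)},y\rangle|\le\Big(1+\frac1n\Big)\frac{\lambda_n}n\norm y_*\qquad(y\in\K^n).
\end{equation}
Averaging over $y=(\omega_i)$ and using $\lambda_n\le\varphi(n)$ gives $\sum_l\norm{x^{(l)}}_2\le4$. Let $\tilde x^{(l)}$ consist of the $k$ largest coordinates of $x^{(l)}$. Then $\sum_l\norm{\tilde x^{(l)}}_1\le k$ and $\sum_l\norm{\tilde x^{(l)}}\ge1-4\epsilon_k$, where
\[
 \epsilon_k^s=\sum_{i\ge1}i^{s/r-1}(k+i)^{-s/2}\longrightarrow0\qquad(k\to\infty).
\]
For $Y\in\mathcal Y$ put $\tilde Y=Y\one_{\{U\ge n^{-1/2}\}}$. H\"older's inequality gives $\E|Y-\tilde Y|\le Cn^{-1/(2r)}$. By unconditionality, \eqref{eq:family} and Lemma~\ref{lem:sample} with $\rho=U$,
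\begin{align*}
 \sum_l\E\Big|\sum_i\tilde x_i^{(l)}Y_i\Big|
 &\le\sum_l\E\Big|\sum_ix_i^{(l)}\tilde Y_i\Big|+Ckn^{-1/(2r)}\\
 &\le(1+Cn^{-1/4})\frac{\lambda_n}{n^{1/r}}+Ckn^{-1/(2r)}.
\end{align*}
The supremum of the left-hand side over $Y$ is at least $(1-4\epsilon_k)c_{r,s}$. Let $n\to\infty$ and then $k\to\infty$ to obtain $\liminf\lambda_n/n^{1/r}\ge c_{r,s}$.

The limit is positive and finite by \eqref{eq:schutt}. Its behavior as $r\downarrow2$ follows from Theorem~\ref{thm:two}, applied along sequences in which $n$ grows sufficiently fast.
\end{proof}

\end{document}
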